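# A short proof of the regularity and convergence rates for the Lévy-driven heat equation on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lang, Papini and Schwarz proved sharp moment bounds for the Lévy-driven heat equation on the sphere, and strong and weak convergence rates for its spectral and Euler–Maruyama approximations. We give a short, self-contained proof of these results. The solution, its approximations and the rescaled time error all have exponentially damped kernels, and one estimate for such kernels yields all the rates. From stochastic integration we use only the mean and variance of the integral of a deterministic function.

## 1. Known results and what is new

The theorem below is due to Lang, Papini and Schwarz [1]. It extends results for isotropic Wiener noise by Lang and Schwab [2] and Lang and Motschan-Armen [3].

To my knowledge, [1] contains the only previous proof. The weak error analysis of Kovács, Lindner and Schilling [4] uses a Kolmogorov equation and twice differentiable test functions. That of Chen, Hong, Lei and Wang [5], for semilinear equations, also uses Malliavin calculus and a third derivative. The test functions in [1] have only one derivative. Brzeźniak and Hausenblas [6] obtained a gain of $1/p$ powers of the generator for jump noise, in time-integrated norms with $1<p\le2$.

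The proof in [1] treats three classes of noise by three arguments, and then repeats them for the Euler schemes. It invokes:

- the Lévy–Itô decomposition and the moment criterion for Lévy measures;
- the Burkholder–Davis–Gundy, Kunita and Latała inequalities;
- moment inequalities for Hilbert-valued Wiener and Poisson integrals;
- a family of estimates for exponential functions from [3].

**The proof here uses none of these.** It makes two simplifications.

1. **One moment estimate, Proposition 2, replaces the separate regularity proofs.** Rosenthal's upper bound controls a Riemann sum by the increments of the noise. His lower bound reassembles those increments into $L(1)$, so the Lévy measure never appears. We derive both bounds from one identity.
2. **The error estimates are instances of the same estimate.** For both Euler schemes, the time error is $-h\Delta$ applied to a field with a damped kernel (Lemma 3).

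The argument also gives strong rates in $L^p(\Omega)$, which [1] leaves for future work. It reaches the endpoint $\beta=\alpha/2$ in time, apart from one borderline value, where [1] requires $\beta<\alpha/2$.

Several ingredients are known. Lemma 1 is Rosenthal's inequality [7] for vectors, and its proof uses the leave-one-out device familiar from Stein's method. Passing from discrete moment inequalities to jump integrals is an established approach; see [8, §6]. The convexity step (8) is from [1]. The duality step for weak errors is from [9, 10], as in [1]. The endpoint summations are those used for Wiener noise in [2, 3].

## 2. The theorem

Index the real spherical harmonics by $j=(\ell,m)$, with $|m|\le\ell$. Let $\lambda_j=\ell(\ell+1)$ be the eigenvalues of $-\Delta$, and put $\Lambda_j=1+\lambda_j$. Write
$$|v|_s^2=\sum_j\Lambda_j^sv_j^2,\qquad \|U\|_{p,s}=(\mathbb E|U|_s^p)^{1/p}$$
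for the norms of $H^s=H^s(\mathbb S^2)$ and $L^p(\Omega;H^s)$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Sequences such as $\lambda=(\lambda_j)$ act coordinatewise. For $\kappa\ge1$, let $P_\kappa$ be the projection onto the modes with $\ell\le\kappa$.

Let $L$ be a square-integrable Lévy process in some $H^s$. The solution of $dX=\Delta X\,dt+dL$ with $X(0)=X^0$, and its spectral approximation, are
$$X(t)=e^{-\lambda t}X^0+\int_0^te^{-\lambda(t-s)}\,dL(s),\qquad X^\kappa(t)=P_\kappa X(t).$$
At $t=kh$, the Euler–Maruyama approximation is
$$X^{\kappa,h}(t)=P_\kappa\Big(r^kX^0+\sum_{i=1}^kr^{k-i+\delta}\big(L(ih)-L((i-1)h)\big)\Big).$$
Here $(r,\delta)=(1-h\lambda,0)$ for the forward scheme and $(r,\delta)=((1+h\lambda)^{-1},1)$ for the backward scheme. As in [1], we assume $h\kappa(\kappa+1)\le K$ for a fixed $K$, with $K\le1$ for the forward scheme.

We fix $t\in[0,T]$ and usually omit it. It is a grid point whenever $X^{\kappa,h}$ occurs, and it is positive whenever a negative power of it occurs. Constants $C$ never depend on $t,\kappa,h$ or $j$.

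Call a pair $(p,\sigma)\in[2,\infty)\times\mathbb R$ **admissible** if one of the following holds.

- **(W)** $L$ is a Wiener process in $H^\eta$, and $\sigma\le\eta+1$.
- **(I)** $\|L_j(1)\|_p\le C(1+\ell)^{-\alpha/2}$ for some $\alpha>0$, and $\sigma<\alpha/2$. If $p>2$, the processes $L_j$ are also independent.
- **(G)** $\|L(1)\|_{p,\eta}<\infty$, and $\sigma\le\eta+2/p$.

These are the three settings of [1], except that (I) does not require the rescaled modes to be identically distributed.

**Theorem.** *Let $(p,\sigma)$ be admissible, $\gamma\in\mathbb R$ and $\rho\ge0$.*

**(a) Regularity.** *Each $U\in\{X,X^\kappa,X^{\kappa,h}\}$ satisfies*
$$\|U\|_{p,\sigma}\le C\big(1+t^{-(\sigma-\gamma)_+/2}\|X^0\|_{p,\gamma}\big).$$

**(b) Strong error in space.** *If $\sigma+\rho\ge0$, then*
$$\|X-X^\kappa\|_{p,-\rho}\le e^{-(\kappa+1)^2t}(\kappa+1)^{-\rho}\|X^0\|_{p,0}+C\kappa^{-(\sigma+\rho)}.$$

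**(c) Strong error in time.** *If $\sigma+\rho\ge0$, then*
$$\|X^\kappa-X^{\kappa,h}\|_{p,-\rho}\le C\big(h\,t^{-(2-\rho-\gamma)_+/2}\|X^0\|_{p,\gamma}+h^{\min\{(\sigma+\rho)/2,\,1\}}\big).$$

**(d) Weak errors.** *Let $(2,\beta)$ be admissible with $\beta\ge0$, let $\|X^0\|_{2,0}<\infty$, and let $\varphi:H^0\to\mathbb R$ be Fréchet differentiable. Let $(U,V)$ be $(X,X^\kappa)$ or $(X^\kappa,X^{\kappa,h})$, and suppose that*
$$\Big\|\int_0^1\varphi'(yU+(1-y)V)\,dy\Big\|_{2,\rho}\le C.\tag{1}$$
*Then, respectively,*
$$\big|\mathbb E[\varphi(X)-\varphi(X^\kappa)]\big|\le C\big(e^{-(\kappa+1)^2t}(\kappa+1)^{-\rho}\|X^0\|_{2,0}+\kappa^{-(\beta+\rho)}\big),$$
$$\big|\mathbb E[\varphi(X^\kappa)-\varphi(X^{\kappa,h})]\big|\le C\big(h\,t^{-(2-\rho-\gamma)_+/2}\|X^0\|_{2,\gamma}+h^{\min\{(\beta+\rho)/2,\,1\}}\big).$$
*Condition (1) holds whenever $(p,\rho)$ is admissible, $\|X^0\|_{p,\rho}<\infty$, and*
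$$|\varphi'(v)|_\rho\le C\big(1+|v|_\rho^{p/2}\big)\qquad(v\in H^\rho).\tag{2}$$

**(e) Endpoint.** *For noise as in (I), the spatial estimates also hold at the endpoint: (b) with $(p,\sigma)=(2,\alpha/2)$, and (d) with $\beta=\alpha/2$. The same is true of the temporal estimates if $\alpha/2+\rho\ne2$.*

For $\eta>-1$ and test functions satisfying (2), the resulting spatial rates are as follows. The noise terms in time have half these rates, capped at $1$.

| Noise | Strong $L^2$ rate $\beta$ | Range of $\rho\ge0$ | Best weak rate $\beta+\rho$ |
|---|---|---|---|
| (W) | $\eta+1$ | $\rho\le\eta+1$ | $2\eta+2$ |
| (I) | $\alpha/2$ | $\rho<\alpha/2$ | any rate below $\alpha$ |
| (G) | $\eta+1$ | $\rho\le\eta+2/p$ | $2\eta+1+2/p$ |

In the numbering of [1]:

- part (a) gives Propositions 2.5 and 4.1;
- parts (b), (c) and (e), with $p=2$ and $\rho=0$, give Theorems 3.1 and 4.3;
- parts (d) and (e) give Theorems 3.4 and 4.5 and Corollaries 3.5 and 4.6.

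In [1], the initial-value term of the time error is written as
$$h^\mu t^{\min\{1,(\gamma+\rho)/2\}-\mu}\|X^0\|_{2,\min\{\gamma,2-\rho\}},\qquad0<\mu\le1.$$
To obtain this form, replace our $\gamma$ by $\min\{\gamma,2-\rho\}$ and use $h/t\le(h/t)^\mu$. Section 5 proves the remaining error bounds of [1] and the sharpness of (a).

## 3. The moment estimate

**Lemma 1.** *Let $p\ge2$, and let $S=\sum_i\xi_i\in L^p$ be a finite sum of independent centred random vectors in a Euclidean space. Then, with $C$ depending only on $p$,*
$$C^{-1}\sum_i\|\xi_i\|_p^p\le\|S\|_p^p\le C\Big(\|S\|_2^p+\sum_i\|\xi_i\|_p^p\Big).$$

*Proof.* Put $J(x)=|x|^{p-2}x$ and $S_i=S-\xi_i$. Since $S_i$ is a conditional expectation of $S$, we have $\|S_i\|_p\le\|S\|_p$. In particular, $\xi_i\in L^p$. Since $\xi_i$ is centred and independent of $S_i$,
$$\|S\|_p^p=\sum_i\mathbb E\langle\xi_i,J(S)\rangle=\sum_i\mathbb E\langle\xi_i,J(S_i+\xi_i)-J(S_i)\rangle.\tag{3}$$

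The symmetric matrix $J'(z)$ has eigenvalues between $|z|^{p-2}$ and $(p-1)|z|^{p-2}$. Integrate it along $z=x+uy$, $0\le u\le1$. On this segment $|z|\le|x|+|y|$, and $|z|\ge|y|/4$ on at least half of it. Hence
$$C^{-1}|y|^p\le\langle y,J(x+y)-J(x)\rangle\le C\big(|x|^{p-2}|y|^2+|y|^p\big).$$

Inserting the left inequality in (3) gives the lower bound. The right inequality, independence and $\sum_i\|\xi_i\|_2^2=\|S\|_2^2$ give
$$\|S\|_p^p\le C\|S\|_p^{p-2}\|S\|_2^2+C\sum_i\|\xi_i\|_p^p.$$
One of the two terms on the right is at least half of the left side. In either case the upper bound follows. ∎

Fix $c=1/(2+2K)$. Call a sequence $f=(f_j)$, or a sequence $g=(g_j)$ of piecewise continuous functions on $[0,t]$, **damped** if, respectively,
$$|f_j|\le Ce^{-c\Lambda_jt},\qquad|g_j(s)|\le Ce^{-c\Lambda_j(t-s)}.$$
Since $x^ae^{-x}$ is bounded on $[0,\infty)$ for each $a\ge0$, a damped $f$ satisfies
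$$|fv|_\sigma\le Ct^{-(\sigma-\gamma)_+/2}|v|_\gamma\qquad(\sigma,\gamma\in\mathbb R).\tag{4}$$

A damped $g$ satisfies $\int_0^t|g_j|^a\le C/\Lambda_j$ for each $a\ge1$. Put $I(g)=\int_0^tg\,dL$, defined coordinatewise. Its $j$th coordinate has mean $\mathbb E L_j(1)\int_0^tg_j$ and variance $\operatorname{Var}(L_j(1))\int_0^tg_j^2$. Therefore
$$|\mathbb E I(g)_j|\le C\Lambda_j^{-1}\|L_j(1)\|_2,\qquad\|I(g)_j\|_2\le C\Lambda_j^{-1/2}\|L_j(1)\|_2.\tag{5}$$

**Proposition 2.** *Let $g$ be damped, $p\ge2$ and $\sigma\in\mathbb R$. Partition the modes into blocks $B$ such that the corresponding projections $L_B$ of $L$ are independent processes. Then*
$$\|I(g)\|_{p,\sigma}^p\le C\|L(1)\|_{2,\sigma-1}^p+C\sum_B\|L_B(1)\|_{p,\sigma-2/p}^p.\tag{6}$$
*The sum can be omitted if $p=2$ or if $L$ is a Wiener process. In particular,*
$$\|I(g)\|_{p,\sigma}\le C\quad\text{for each admissible pair }(p,\sigma).\tag{7}$$

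*Proof.* For $p=2$, square the second bound in (5) and sum with weights $\Lambda_j^\sigma$. For Wiener noise, each $I(g)_j$ is Gaussian. The triangle inequality in $L^{p/2}$ then reduces the claim to $p=2$:
$$\|I(g)\|_{p,\sigma}^2\le\sum_j\Lambda_j^\sigma\|I(g)_j\|_p^2\le C\|I(g)\|_{2,\sigma}^2.$$

In the general case, suppose that the right side of (6) is finite. By monotone convergence, it suffices to treat finitely many modes, with constants independent of their number. We may also centre $L$. This at most doubles the norms on the right of (6), and the removed term satisfies $|\mathbb E I(g)|_\sigma\le\|I(g)\|_{2,\sigma}$.

Extend $g$ by zero beyond $t$, and put
$$\xi_{i,B}=g(\tfrac in)\big(L_B(\tfrac{i+1}n)-L_B(\tfrac in)\big),\qquad i\ge0.$$
These vectors are independent and centred. By the variance formula, their sum $S_n$ converges to $I(g)$ in $L^2$.

Let $\tau=\sigma-2/p$. If $|v|_\tau=1$, the weights $w_j=\Lambda_j^\tau v_j^2$ sum to $1$, so Jensen's inequality gives
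$$|g(s)v|_\sigma^p=\Big(\sum_jw_j\Lambda_j^{2/p}g_j(s)^2\Big)^{p/2}\le\sum_jw_j\Lambda_j|g_j(s)|^p.\tag{8}$$
For each of the finitely many $j$, the Riemann sums $n^{-1}\sum_i\Lambda_j|g_j(i/n)|^p$ converge to $\Lambda_j\int_0^t|g_j|^p\le C$. Hence, for all large $n$,
$$\sum_i|g(\tfrac in)v|_\sigma^p\le Cn|v|_\tau^p\qquad\text{for every }v.$$
Take $v=L_B(1/n)$. Stationarity of the increments gives
$$\sum_i\|\xi_{i,B}\|_{p,\sigma}^p\le Cn\|L_B(\tfrac1n)\|_{p,\tau}^p\le C\|L_B(1)\|_{p,\tau}^p.$$
The last step is the lower bound of Lemma 1, applied to $L_B(1)$ as a sum of $n$ increments. The upper bound of Lemma 1 now yields
$$\|S_n\|_{p,\sigma}^p\le C\|S_n\|_{2,\sigma}^p+C\sum_B\|L_B(1)\|_{p,\tau}^p.$$
Let $n\to\infty$ along an almost surely convergent subsequence. Fatou's lemma and the case $p=2$ prove (6).

It remains to check (7). Under (W), only the first term of (6) is needed. Under (G), use a single block and note that $\sigma-1\le\sigma-2/p\le\eta$. Under (I), use one block per mode if $p>2$. Both terms of (6) are then finite, because for $a\in\{2,p\}$,
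$$\sum_j\Lambda_j^{a\sigma/2-1}\|L_j(1)\|_a^a\le C\sum_{\ell\ge0}(1+\ell)^{a(\sigma-\alpha/2)-1}<\infty.\qquad∎$$

## 4. Proof of the theorem

A **damped field** is a random field $fX^0+I(g)$ with $f$ and $g$ damped. Both $X$ and $X^\kappa$ are damped fields, since $e^{-\lambda_ju}\le e^Te^{-\Lambda_ju}$ for $0\le u\le T$.

**Lemma 3.** *For either Euler scheme, there are damped $f$ and $g$, vanishing for $\ell>\kappa$, such that*
$$X^\kappa-X^{\kappa,h}=h\lambda\big(fX^0+I(g)\big).\tag{9}$$
*In particular, $X^{\kappa,h}$ is a damped field.*

*Proof.* Both schemes are exact for $\ell=0$. Fix a mode with $1\le\ell\le\kappa$ and put $x=h\lambda_j\le K$. The numbers $r_j$ and $e^{-x}$ both lie in $[(1-x)_+,(1+x)^{-1}]$, an interval of length at most $x^2/(1+x)$. Also, $(1+x)^{-1}\le e^{-x/(1+x)}\le e^{-2cx}$. For integers $n\ge0$, the mean value theorem therefore gives
$$|e^{-nx}-r_j^n|\le nx^2(1+x)^{-n}\le nx^2e^{-2cnx}\le Cxe^{-cnx}.$$

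Suppose that $u\in[0,T]$ and $|u-nh|\le h$. Then $|\lambda_ju-nx|\le x\le K$, so $|e^{-\lambda_ju}-e^{-nx}|\le e^Kxe^{-\lambda_ju}$ and $e^{-cnx}\le e^Ke^{-c\lambda_ju}$. It follows that
$$|e^{-\lambda_ju}-r_j^n|\le Cxe^{-c\Lambda_ju}.$$
Thus
$$f_j=\frac{e^{-\lambda_jt}-r_j^k}{x},\qquad g_j(s)=\frac{e^{-\lambda_j(t-s)}-r_j^{k-i+\delta}}{x}\quad\text{for }(i-1)h<s\le ih$$
are damped. Setting all other coordinates to zero gives (9). The last assertion follows from $h\lambda_j\le K$. ∎

**Proof of (a).** All three fields are damped, so (4) and (7) apply.

**Proof of (b).** Write $X=e^{-\lambda t}X^0+I(g)$ with $g$ damped. For $\ell>\kappa$ we have $\Lambda_j\ge\lambda_j\ge(\kappa+1)^2$. Hence
$$|X-X^\kappa|_{-\rho}\le e^{-(\kappa+1)^2t}(\kappa+1)^{-\rho}|X^0|_0+\kappa^{-(\sigma+\rho)}|I(g)|_\sigma.$$
Take $L^p$ norms and apply (7).

**Proof of (c).** Put $\theta=\min\{(\sigma+\rho)/2,1\}$. For $\ell\le\kappa$, we have both $h\lambda_j\le h\Lambda_j$ and $h\lambda_j\le K^{1-\theta}(h\Lambda_j)^\theta$. Thus (9) gives
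$$\|X^\kappa-X^{\kappa,h}\|_{p,-\rho}\le h\|fX^0\|_{p,2-\rho}+Ch^\theta\|I(g)\|_{p,2\theta-\rho}.$$
Apply (4) to the first term. Apply (7) to the second, noting that $2\theta-\rho\le\sigma$.

**Proof of (d).** Let $D$ be the integral in (1). Then $\varphi(U)-\varphi(V)=\langle D,U-V\rangle$, and Cauchy–Schwarz gives
$$\mathbb E|\varphi(U)-\varphi(V)|\le\|D\|_{2,\rho}\|U-V\|_{2,-\rho}.$$
Apply (b) or (c) to the pair $(2,\beta)$. For the last assertion, (2) implies
$$\|D\|_{2,\rho}\le C\big(1+\|U\|_{p,\rho}^{p/2}+\|V\|_{p,\rho}^{p/2}\big).$$
This is bounded by (a) with $\sigma=\gamma=\rho$.

**Proof of (e).** By (5), $\|I(g)_j\|_2^2\le C(1+\ell)^{-\alpha-2}$. The squared $L^2(\Omega;H^{-\rho})$ norms of the noise terms in (b) and (c) are therefore at most, respectively,
$$C\sum_{\ell>\kappa}\ell^{-1-\alpha-2\rho}\le C\kappa^{-\alpha-2\rho},\qquad Ch^2\sum_{\ell=1}^\kappa\ell^{3-\alpha-2\rho}\le Ch^{\min\{\alpha/2+\rho,\,2\}}.$$
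The last inequality uses $\kappa^2\le K/h$ and $\alpha+2\rho\ne4$. The initial-value terms and the proof of (d) are unchanged. ∎

## 5. Complements

### Means and second moments

The following bounds give Corollary 3.2 and Theorem 4.4 of [1].

**Corollary.** *If $(2,\beta)$ is admissible, $\beta\ge0$ and $\gamma\in\mathbb R$, then*
$$\begin{aligned}
|\mathbb E(X-X^\kappa)|_0&\le e^{-(\kappa+1)^2t}|\mathbb E X^0|_0+C\kappa^{-\beta-1},\\
|\mathbb E(X^\kappa-X^{\kappa,h})|_0&\le C\big(h\,t^{-(2-\gamma)_+/2}|\mathbb E X^0|_\gamma+h^{\min\{(\beta+1)/2,\,1\}}\big),\\
\big|\mathbb E(|X|_0^2-|X^\kappa|_0^2)\big|&\le2e^{-2(\kappa+1)^2t}\|X^0\|_{2,0}^2+C\kappa^{-2\beta},\\
\big|\mathbb E(|X^\kappa|_0^2-|X^{\kappa,h}|_0^2)\big|&\le C\big(h\,t^{-(1-\gamma)_+}\|X^0\|_{2,\gamma}^2+h^{\min\{\beta,1\}}\big).
\end{aligned}$$
*For noise as in (I), the first and third bounds also hold with $\beta=\alpha/2$.*

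*Proof.* By (5), $|\mathbb E I(g)|_{\beta+1}\le C\|L(1)\|_{2,\beta-1}<\infty$. The proofs of (b) and (c), applied to the means with $\sigma=\beta+1$ and $\rho=0$, give the first two bounds. At the endpoint, use (5) and $\sum_{\ell>\kappa}\ell^{-3-\alpha}\le C\kappa^{-2-\alpha}$.

By orthogonality, the third left side equals $\|X-X^\kappa\|_{2,0}^2$. Apply (b) or (e).

By Lemma 3, the fourth left side equals $|\mathbb E\langle(h\lambda)^{1/2}U,(h\lambda)^{1/2}V\rangle|$, where $U$ and $V=X^\kappa+X^{\kappa,h}$ are damped fields supported on $\ell\le\kappa$. Put $\theta=\min\{\beta,1\}$. As in the proof of (c), any such field satisfies
$$\big\|(h\lambda)^{1/2}(fX^0+I(g))\big\|_{2,0}\le h^{1/2}\|fX^0\|_{2,1}+Ch^{\theta/2}\|I(g)\|_{2,\theta}.$$
Cauchy–Schwarz, (4) and (7) finish the proof. ∎

### Sharpness of the regularity

None of the three ranges of $\sigma$ in (a) can be enlarged. The examples below follow the ideas of [1, Example 2.6 and Remark 2.7]. Take $X^0=0$ and fix $t>0$.

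For (G), put $j_n=(2^n,0)$ and $a_n=2^{-n\eta}n^{-2}$ for $n\ge1$. Let $L_{j_n}=a_nN_n$, where the $N_n$ are independent Poisson processes of rate $1$, and let all other modes vanish. Then $\|L(1)\|_{p,\eta}\le C\sum_nn^{-2}<\infty$ for every $p$.

For large $n$, the process $N_n$ jumps in $[t-1/\lambda_{j_n},t]$ with probability at least $1/(2\lambda_{j_n})$. On that event, $X_{j_n}(t)\ge a_n/e$. Hence
$$\|X(t)\|_{p,\sigma}\ge C^{-1}2^{n(\sigma-\eta-2/p)}n^{-2}$$
for all large $n$. The norm is therefore infinite if $\sigma>\eta+2/p$.

For the other two cases, note that every mode with $\ell\ge1$ satisfies
$$\mathbb E X_j(t)^2\ge\frac{1-e^{-4t}}{2\lambda_j}\operatorname{Var}L_j(1).$$
For (W), replace the $N_n$ by independent standard Brownian motions. Then $\|X(t)\|_{2,\sigma}$ is at least a positive multiple of $\sup_n2^{n(\sigma-\eta-1)}n^{-2}$, which is infinite if $\sigma>\eta+1$.

For (I), take $L_j=(1+\ell)^{-\alpha/2}\hat L_j$, where the $\hat L_j$ are independent copies of a Lévy process with positive variance and finite $p$th moment. Then $\|X(t)\|_{2,\alpha/2}^2$ is at least a positive multiple of $\sum_{\ell\ge1}\ell^{-1}=\infty$.
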